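\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\uq}{\underline{q}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Scaling limits of the measure-current rate functional]
{The scaling limits of the measure-current large deviations rate
functional of finite-state Markov chains}
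\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_n$ be the measure-current large deviations rate functional of a
sequence of irreducible Markov chains on a fixed finite set. Kim and
Landim computed the $\Gamma$-limit of $\theta_n I_n$ at the metastable
time-scales, in a topology in which the currents between the wells
disappear. We determine all $\Gamma$-limit points of $\theta_n I_n$, for
arbitrary jump rates, arbitrary speeds $\theta_n$ and arbitrary affine
rescalings of the measure and of the current. Each one is given by a
variational problem on a reduced graph, with a Poissonian, a Gaussian
and a linear term. We deduce a $\Gamma$-expansion which contains the
intermediate time-scales of the currents and which determines every jump
rate up to a factor $1+o(1)$. We also prove a large deviations principle
in which $n$ and the time diverge together, for all horizons
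$t_n\gg\theta_n$, and we characterise the horizons for which its rate
functional is the $\Gamma$-limit of $\theta_nI_n$.
\end{abstract}

\keywords{Large deviations, empirical current, $\Gamma$-convergence,
metastability}
\subjclass[2020]{Primary 60F10, 60J27; Secondary 49J45}

\maketitle

\section{Introduction}
\label{sec1}

Fix a finite set $V$, $|V|\ge 2$, and a set $E$ of directed edges
$e=(e^-,e^+)$, $e^-\neq e^+$, such that the graph $(V,E)$ is strongly
connected. For $n\ge1$, let $(X^{(n)}_t:t\ge0)$ be the Markov chain which
jumps along $e\in E$ at rate $R_n(e)>0$, and let $\mb P^n_x$ be its law
when it starts from $x$. The empirical measure $L_t(x)$ is the fraction
of the interval $[0,t]$ spent at $x$. The empirical flow $Q_t(e)$ is the
number of jumps along $e$ in this interval, divided by $t$.

A flow on a directed graph is a non-negative function $J$ of the edges.
Its divergence $\dv J(x)$ is the flow which leaves $x$ minus the flow
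which enters $x$. Let $\Phi(q,p)=q\log (q/p)-q+p$, with $\Phi(0,p)=p$ and
$\Phi(q,0)=\infty$ for $q>0$. By a theorem of Bertini, Faggionato and
Gabrielli \cite{bfg}, for fixed $n$ the pair $(L_t,Q_t)$ satisfies a
large deviations principle as $t\to\infty$. The rate functional is
\[
I_n(\mu,J)\,=\,\sum_{e\in E}\Phi\big(J(e),\,\mu(e^-)R_n(e)\big)
\]
if $\mu$ is a probability measure on $V$ and $J$ a divergence-free flow,
and $I_n=\infty$ otherwise. It is convex and has compact level sets.

\subsection*{$\Gamma$-expansions}

Functionals $F_n$ $\Gamma$-converge to $F$ if
$\liminf_n F_n(z_n)\ge F(z)$ whenever $z_n\to z$, and if every $z$ is the
limit of a sequence with $F_n(z_n)\to F(z)$.

Kim and Landim \cite[Theorem 2.3]{kl} assume that the rates converge to a
limit $R_\infty$, and that the quotient of any two monomials of equal
degree in the variables $R_n(e)$ converges in $[0,\infty]$. The second
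hypothesis comes from \cite{bl,lx}. They prove that at each metastable
time-scale $\theta^{(p)}_n$ the functional $\theta^{(p)}_nI_n$
$\Gamma$-converges to a functional $\mb I^{(p)}$. This limit is infinite
unless $J(e)=\mu(e^-)R_\infty(e)$. When finite, it is the
Donsker--Varadhan functional of the reduced chain, found earlier in
\cite{bgl,l}.

Thus, after the initial scale, the current carries no information. The
reason is that the flows between wells are of order $1/\theta^{(p)}_n$ and
vanish in the limit. As pointed out in \cite[Remark 2.6]{kl}, the flows
also have time-scales of their own, which this expansion misses. The
expansion does not determine the reduced dynamics either, because the
Donsker--Varadhan functional does not distinguish a cycle from its
reversal \cite[Example 5.4]{kl}. Finally, its probabilistic consequence
\cite[Corollary 1.2]{kl} requires $t\to\infty$ before $n\to\infty$.

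In this article we obtain the following results.
\begin{itemize}
\item[(a)] We identify every $\Gamma$-limit point of $\theta_nI_n$, for any
rates, any speed and any $n$-dependent affine function of $(\mu,J)$
(Theorem \ref{t3}). This is the main result.
\item[(b)] We derive an explicit $\Gamma$-expansion for the rescaled
currents $\theta_nJ$, which includes the intermediate time-scales and
projects onto the expansion of \cite{kl} (Theorem \ref{t1}). Two
sequences of chains have the same expansion if and only if their jump
rates are asymptotically equivalent (Theorem \ref{t2}).
\item[(c)] We prove the large deviations principle at time $t_n$, with
speed $t_n/\theta_n$, whenever $t_n/\theta_n\to\infty$ (Theorem
\ref{t4}). The rate functional is in general not convex. Corollary
\ref{c1} says exactly when it is the $\Gamma$-limit of $\theta_nI_n$.
\end{itemize}

The $\Gamma$-expansion of the level two functional has also been derived
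for diffusions \cite{dm,ks,lm} and for reversible chains on growing state
spaces \cite{lms}. Closest to (a) is the work of Peletier and Renger
\cite{pr} on the pathwise flux functional of independent copies of a
chain. They treat rates of two orders, $1$ and $1/\epsilon$, with no leak
fluxes and with one fixed rescaling, and they find Poissonian and Gaussian
terms in the limit. The blocks introduced below are a version for edges
of the cycles of Freidlin and Wentzell \cite{fw}; see also \cite{gc}. The
routing costs in (c) are analogous to those found by Dietz and Sethuraman
\cite{ds} for time-inhomogeneous chains. For rates of a single order,
local limit theorems for the occupation counts at diverging horizons are
proved in \cite{pe}.

The results are stated in Section \ref{sec2}. Section \ref{sec3} contains
the properties of blocks. We prove (a) in Section \ref{sec4}, (b) in
Section \ref{sec5} and (c) in Section \ref{sec6}.

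\section{Notation and results}
\label{sec2}

For positive sequences, $a_n\prec b_n$ means $a_n/b_n\to0$, $a_n\sim b_n$
means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that the quotient is
bounded away from $0$ and $\infty$. The sequences are \emph{comparable} if
the quotient converges in $[0,\infty]$. We write
$\nabla h(e)=h(e^+)-h(e^-)$. For a set $F$ of edges, $F(x)$ is the set of
$e\in F$ with $e^-=x$.

\subsection*{Blocks}

A \emph{cluster} is a strongly connected subgraph $C=(V_C,E_C)$ of
$(V,E)$, not necessarily induced. A single vertex is a cluster. Let
$\partial C$ be the set of edges $e\notin E_C$ with $e^-\in V_C$. Such an
edge may end in $V_C$. Let $\pi^C_n$ be the stationary state of the chain
on $V_C$ which uses only the edges of $E_C$, with rates $R_n$. Set
\[
q^C_n(e)=\pi^C_n(e^-)R_n(e)\quad (e^-\in V_C)\;,\qquad
\lambda^C_n=\sum_{e\in\partial C}q^C_n(e)\;,\qquad
\uq^C_n=\min_{e\in E_C}q^C_n(e)\;,
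\]
where $\min\varnothing=\infty$. The cluster is a \emph{block} if
$\lambda^C_n/\uq^C_n\to0$. Single vertices and $(V,E)$ are blocks.

By Lemma \ref{l2}, two blocks with a common vertex are nested. Hence, if a
family of blocks contains the single vertices, the set $S$ of its maximal
elements partitions $V$. Given such an $S$, denote by $[x]$ the element
which contains $x$, and call \emph{slow} the edges of
$E_S=\bigcup_{C\in S}\partial C$. The \emph{reduced graph} has vertex set
$S$ and, for each $e\in E_S$, an edge from $[e^-]$ to $[e^+]$. It may have
loops and multiple edges. A \emph{cycle} is a closed walk in this graph
with no repeated vertex.

\subsection*{The $\Gamma$-expansion}

We start with the most explicit statement. In this subsection we assume
that
\begin{equation}
\label{H}
\text{the sequences $q^C_n(e)$, where $C$ is a cluster and $e^-\in V_C$,
are comparable.}
\end{equation}
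This is a finite set of conditions, so it always holds along a
subsequence. By the matrix tree theorem \cite[Lemma 6.3.1]{fw}, it follows
from the hypothesis of \cite{kl}. Under \eqref{H}, the limits
$\pi^C=\lim_n\pi^C_n$ and $p^C(e)=\lim_nq^C_n(e)/\lambda^C_n$,
$e\in\partial C$, exist.

A speed $\theta_n$ is \emph{admissible} if $1/\theta_n$ is comparable with
every $q^C_n(e)$. Choose admissible speeds
$\vartheta^{(0)}_n\prec\dots\prec\vartheta^{(\mf r)}_n$ which represent
the different orders of magnitude of $1/\lambda^C_n$, as $C$ runs over the
blocks other than $(V,E)$. We call them the \emph{time-scales}.

Fix an admissible speed. Let $S$ be the set of maximal elements among the
blocks with $\theta_n\uq^C_n\to\infty$. Call $C\in S$ a \emph{well} if
$\theta_n\lambda^C_n$ is bounded, and in this case let
$r^\theta(e)=\lim_n\theta_nq^C_n(e)$ for $e\in\partial C$. For a flow $K$
on the reduced graph, put
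\[
I^\theta_n(\mu,K)\,=\,\inf\big\{\theta_nI_n(\mu,J):\;\theta_nJ=K
\text{ on }E_S\big\}\;.
\]
If $\mu=\sum_{C\text{ well}}\omega_C\,\pi^C$ is a probability measure and
$K$ is divergence-free on the reduced graph, let
\begin{equation}
\label{Ith}
\begin{aligned}
\mb I^\theta(\mu,K)\,&=\sum_{C\text{ well}}\;\sum_{e\in\partial C}
\Phi\big(K(e),\,\omega_C\,r^\theta(e)\big)\\
&\quad+\sum_{C\text{ not a well}}\;\sum_{e\in\partial C}
\Phi\big(K(e),\,K(\partial C)\,p^C(e)\big)\;,
\end{aligned}
\end{equation}
where $K(\partial C)=\sum_{e\in\partial C}K(e)$. Otherwise, let
$\mb I^\theta(\mu,K)=\infty$.

\begin{theorem}
\label{t1}
Assume \eqref{H}, and let $\theta_n$ be admissible.
\begin{itemize}
\item[(i)] $I^\theta_n$ $\Gamma$-converges to $\mb I^\theta$.
\item[(ii)] If $R_n$ has a finite limit $R_\infty$ and $\theta_n\to\infty$,
then $\theta_nI_n$ $\Gamma$-converges to the functional equal to
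$\min_K\mb I^\theta(\mu,K)$ if $J(e)=\mu(e^-)R_\infty(e)$ for all $e$, and
to $\infty$ otherwise.
\item[(iii)] $\mb I^\theta(\cdot,0)$ takes a value in $(0,\infty)$ if and
only if $\theta_n\asymp\vartheta^{(k)}_n$ for some $k$.
\end{itemize}
\end{theorem}

Under the hypothesis of \cite{kl}, the metastable time-scales are
admissible, because $1/\theta^{(p)}_n$ is a quotient of homogeneous
polynomials in the rates, with positive coefficients and degrees differing
by one. Thus (ii) contains the convergence of $\theta^{(p)}_nI_n$, and
$\mb I^{(p)}$ is the projection of $\mb I^\theta$.

Two sequences of rates on $(V,E)$ have \emph{the same expansion} if their
time-scales can be chosen equal and if, at each time-scale, they have the
same slow edges and the same functional $\mb I^\theta$.

\begin{theorem}
\label{t2}
Two sequences $R_n$, $R'_n$ which satisfy \eqref{H} have the same
expansion if and only if $R'_n(e)\sim R_n(e)$ for all $e\in E$.
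\end{theorem}

\subsection*{The $\Gamma$-limits}

We now drop \eqref{H}. Let $\theta_n>0$, $f_n\colon V\to\bb R^d$ and
$g_n\colon E\to\bb R^d$ be arbitrary, and set
\begin{gather*}
A_n(\mu,J)\,=\,\sum_{x\in V}\mu(x)f_n(x)+\theta_n\sum_{e\in E}J(e)g_n(e)\;,
\\
\mc J_n(z)\,=\,\inf\big\{\theta_nI_n(\mu,J):A_n(\mu,J)=z\big\}\;.
\end{gather*}
Every affine function of $(\mu,J)$ has this form. Each coordinate may
therefore be centred and magnified in its own way.

For a cluster $C$, let
$\bar f^C_n=\sum_{x\in V_C}\pi^C_n(x)f_n(x)+\theta_n\sum_{e\in E_C}
q^C_n(e)g_n(e)$. Let $\phi^C_n\colon V_C\to\bb R^d$ be the solution,
vanishing at a chosen vertex, of the Poisson equation
\begin{equation}
\label{poisson}
f_n(x)+\theta_n\sum_{e\in E_C(x)}R_n(e)\,\big[g_n+\nabla\phi^C_n\big](e)
\,=\,\bar f^C_n\;,\qquad x\in V_C\;.
\end{equation}
The \emph{covariance} and the \emph{activity} of $C$ are
\[
\Sigma^C_n=\theta_n\sum_{e\in E_C}q^C_n(e)\,
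\big[g_n+\nabla\phi^C_n\big](e)^{\otimes2}\;,\qquad
\alpha^C_n=1+\theta_n\lambda^C_n+|\bar f^C_n|+\tr\Sigma^C_n\;.
\]
The cluster is \emph{fast} if $\alpha^C_n/(\theta_n\uq^C_n)\to0$. Fast
clusters are blocks, and single vertices are fast. Let $S$ be the set of
maximal fast clusters. Define $\phi_n(x)=\phi^{[x]}_n(x)$ and
$\hat g_n=g_n+\nabla\phi_n$. For $C\in S$, $e\in\partial C$ and a cycle
$\gamma$ of the reduced graph, let
\[
r_n(e)=\frac{\theta_nq^C_n(e)}{\alpha^C_n}\in(0,1)\;,\quad
\hat g_n(\gamma)=\sum_{e\in\gamma}\hat g_n(e)\;,\quad
\ell_n(\gamma)=|\hat g_n(\gamma)|+\sum_{e\in\gamma}\log\frac1{r_n(e)}\;.
\]

We say that \emph{the characteristics converge} if the limits
\[
\tau_C=\lim_n\frac1{\alpha^C_n}\;,\quad
b_C=\lim_n\frac{\bar f^C_n}{\alpha^C_n}\;,\quad
\Sigma_C=\lim_n\frac{\Sigma^C_n}{\alpha^C_n}\;,\quad
r(e)=\lim_nr_n(e)
\]
exist for $C\in S$, $e\in E_S$, and if each cycle is of one of two types:
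\begin{itemize}
\item \emph{regular}: $\ell_n(\gamma)$ is bounded and $\hat g_n(\gamma)$
has a limit $v_\gamma$;
\item \emph{singular}: $\ell_n(\gamma)\to\infty$ and
$\hat g_n(\gamma)/\ell_n(\gamma)$ has a limit $v_\gamma$.
\end{itemize}
This always holds along a subsequence. Indeed, first make
$\alpha^C_n/(\theta_n\uq^C_n)$ converge in $[0,\infty]$ for all clusters.
Further extractions then leave $S$ unchanged, and one concludes by
compactness.

Define
\begin{equation}
\label{J}
\begin{aligned}
\mc J(z)\,=\,\inf\Big\{\sum_{e\in E_S}\Phi\big(K(e),m_{[e^-]}r(e)\big)
&+\frac12\sum_{C\in S}m_C\,u_C\cdot\Sigma_Cu_C\\
&+\sum_{\gamma\text{ singular}}k_\gamma\,(1-|v_\gamma|)\Big\}\;,
\end{aligned}
\end{equation}
where $K=\sum_{\gamma\text{ regular}}k_\gamma\mb 1_\gamma$. The infimum is
over $m_C\ge0$, $u_C\in\bb R^d$ and $k_\gamma\ge0$ such that
\begin{equation}
\label{cons}
\sum_{C\in S}m_C\,\tau_C=1\;,\qquad
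\sum_{C\in S}m_C\,(b_C+\Sigma_Cu_C)+\sum_\gamma k_\gamma v_\gamma=z\;.
\end{equation}

Call $A_n$ \emph{non-degenerate} if there are $s_0\in\bb R$ and an open
ball $\bb B_0\subset\bb R^d$ such that $\mc J_n(z)\ge\xi\cdot z-s_0$ for
all $z$, all $\xi\in\bb B_0$ and all large $n$. This holds if $f_n$ and
$g_n$ have non-negative coordinates, since one may take $\bb B_0$ in the
negative orthant. It therefore holds for every rescaling of the individual
variables $\mu(x)$ and $J(e)$ by positive factors.

\begin{theorem}
\label{t3}
\begin{itemize}
\item[(i)] If the characteristics converge and $A_n$ is non-degenerate,
then $\mc J_n$ $\Gamma$-converges to $\mc J$. The infimum in \eqref{J} is
attained when it is finite.
\item[(ii)] Let $R_n$, $\theta_n$ and $A_n$ be arbitrary. Every subsequence
has a further subsequence, and invertible matrices $P_n$ converging to a
matrix $P$, such that $P_nA_n$ satisfies the hypotheses of \textup{(i)} and
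$\mc J_n$ $\Gamma$-converges to $z\mapsto\mc J(Pz)$. Here $\mc J$ is the
functional \eqref{J} associated with $P_nA_n$.
\end{itemize}
\end{theorem}

\subsection*{The joint limit}

Keep the hypotheses of Theorem \ref{t3}(i). Let $T_n\to\infty$ and
$t_n=\theta_nT_n$. Assume, as we may along a subsequence, that the limits
\begin{equation}
\label{cost}
\mf c(e)=\lim_n\frac1{T_n}\log\frac1{r_n(e)}\;,\qquad
\mf c(C)=\lim_n\frac1{T_n}\log\alpha^C_n
\end{equation}
exist in $[0,\infty]$ for $e\in E_S$ and $C\in S$. A walk $e_1,\dots,e_k$,
$k\ge0$, in the reduced graph which ends at $C$ has \emph{cost}
$\sum_j\mf c(e_j)+\mf c(C)$. For $\varnothing\ne W\subset S$, let
$\mf c_x(W)$ be the infimum of the costs of the walks which start at $[x]$
and whose set of vertices is exactly $W$. Let $\mc J^W$ be given by
\eqref{J} with the extra constraints $m_C=0$ for $C\notin W$, and
$k_\gamma=0$ for the cycles which are not contained in $W$. Put
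\[
\mc J_x(z)\,=\,\min_{W}\big\{\mf c_x(W)+\mc J^W(z)\big\}\;.
\]

\begin{theorem}
\label{t4}
Assume in addition that $\max_e|g_n(e)|/T_n\to0$. For every $x\in V$,
every compact set $F$ and every open set $G$,
\begin{gather*}
\limsup_n\frac1{T_n}\log\mb P^n_x\big[A_n(L_{t_n},Q_{t_n})\in F\big]
\,\le\,-\inf_F\mc J_x\;,\\
\liminf_n\frac1{T_n}\log\mb P^n_x\big[A_n(L_{t_n},Q_{t_n})\in G\big]
\,\ge\,-\inf_G\mc J_x\;.
\end{gather*}
If $\mc J\not\equiv\infty$ has compact level sets, the upper bound holds
for all closed sets.
\end{theorem}

\begin{corollary}
\label{c1}
In the setting of Theorem \ref{t1}\textup{(ii)}, let $T_n\to\infty$ be such
that the limits \eqref{cost} exist for $A_n(\mu,J)=(\mu,J)$. Then
$(L_{t_n},Q_{t_n})$ satisfies a large deviations principle with speed
$T_n$. The rate functional equals the $\Gamma$-limit of $\theta_nI_n$ for
every starting point if and only if every well can be reached from every
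element of $S$ along edges with $\mf c(e)=0$.
\end{corollary}

We end this section with an example and a remark.

\begin{example}
Consider the chain of \cite[Remark 2.6]{kl}. It moves between nearest
neighbours of $\{-3,\dots,3\}$. The rates are
$R_n(\pm2,\pm1)=R_n(\pm1,0)=1/n$, and all others are $1$. The time-scales
are $1$, $n$ and $n^2$, and the scale $n$ is absent from the expansion of
\cite{kl}. At $\theta_n=n$ the wells are $\{-3,-2\}$ and $\{2,3\}$, with
weights $\omega_-$ and $\omega_+$. With $K_\pm=nJ(\pm2,\pm1)$, formula
\eqref{Ith} reads, on its domain,
\[
\mb I^\theta\,=\,\Phi(K_-,\omega_-/2)+\Phi(K_+,\omega_+/2)\;.
\]

Observe also $y_1=\sqrt n\,[\mu(3)-\mu(2)]$ and $y_2=n\log n\,J(1,0)$.
Non-degeneracy follows from
$nI_n\ge n(\sqrt{\mu(3)}-\sqrt{\mu(2)})^2\ge y_1^2/2$. The variance of
$y_1$ in the well $\{2,3\}$ is $1$, and the cycle $1\to0\to1$ is singular
with $|v_\gamma|=1/2$. The $\Gamma$-limit becomes
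$\mb I^\theta+y_1^2/(2\omega_+)+y_2$, for $y_2\ge0$. Hence the three terms
of \eqref{J} can occur together.

Finally, let $t_n=nT_n$ with $T_n^{-1}\log n\to a\in[0,\infty]$, and start
from $-2$. By Theorem \ref{t4}, the rate functional of $(\mu,K)$ equals
$\mb I^\theta$ if $\omega_+=0$ and $\mb I^\theta+a$ if $\omega_+>0$. It is
the $\Gamma$-limit exactly when $t_n\succ n\log n$.
\end{example}

\begin{remark}
The hypothesis on $g_n$ in Theorem \ref{t4} cannot be dropped. Take rates
independent of $n$, $\theta_n=1$, $f_n=0$ and $g_n=T_n\mb 1_{\{e\}}$. Then
$A_n(L_{t_n},Q_{t_n})$ is an integer, while $\mc J_x$ is finite on
$[0,\infty)$.
\end{remark}

\section{Blocks}
\label{sec3}

The following estimate is used throughout. We write
$\osc h=\max h-\min h$.

\begin{lemma}
\label{l1}
Let $q$ be a divergence-free flow on a cluster $C$, with
$\uq=\min_{E_C}q>0$. For $h\colon V_C\to\bb R$, let
$\mc D(h)=\sum_{e\in E_C}q(e)\nabla h(e)^2$. Then
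$(\osc h)^2\le|V|\,\mc D(h)/\uq$. Moreover, let $\psi$ be either the
function $x\mapsto\sum_{e\in E_C(x)}q(e)\nabla h(e)$, or the divergence of
$(hq)(e)=h(e^-)q(e)$. Then
\[
\osc h\,\le\,|V|\,\|\psi\|_1/\uq\;,\qquad
\mc D(h)\,\le\,|V|\,\|\psi\|_1^2/\uq\;.
\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality along a path from a
minimum to a maximum of $h$. Since $q$ is divergence-free, in both cases
$\sum_x\psi(x)=0$ and $|\sum_xh(x)\psi(x)|=\mc D(h)/2$. Hence
$\mc D(h)\le\|\psi\|_1\osc h$. Combine the two bounds.
\end{proof}

\begin{lemma}
\label{l2}
\begin{itemize}
\item[(a)] If a block $C$ is contained in a cluster $B$, then
$\pi^B_n(x)\sim\pi^B_n(V_C)\,\pi^C_n(x)$ for $x\in V_C$.
\item[(b)] If two blocks have a common vertex, one contains the other.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h=\pi^B_n/\pi^C_n$ on $V_C$, so that $hq^C_n=q^B_n$ on $E_C$.
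Under $q^B_n$, the edges of $E_B\setminus E_C$ carry a total flow of at
most $\lambda^C_n\max h$ out of the vertices of $V_C$, and the same total
flow into them. Hence $\|\dv(hq^C_n)\|_1\le2\lambda^C_n\max h$. By Lemma
\ref{l1}, $\osc h=o(\max h)$. As $\pi^B_n(V_C)$ is an average of $h$, the
assertion follows.

(b) Suppose that the blocks $B$ and $C$ contain $x$ and are not nested.
Then there is $e_1\in E_C\setminus E_B$. Start the chain at $x$ and stop it
at its first jump along an edge outside $E_B\cap E_C$. Let $\nu(y)$ be the
mean time spent at $y$, and $h=\nu/\pi^C_n$ on $V_C$. The mean number of
jumps along $e$ is $\nu(e^-)R_n(e)$. This flow has a divergence of norm at
most $2$, and it has total mass $1$ outside $E_B\cap E_C$. Thus
$\|\dv(hq^C_n)\|_1\le4$, where the divergence is computed on $E_C$, and
$h(e_1^-)\le1/\uq^C_n$. By Lemma \ref{l1}, $\max h\le(1+4|V|)/\uq^C_n$.

The last jump is therefore outside $E_C$ with probability at most
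$\lambda^C_n\max h$, which tends to $0$. The same holds for $E_B$. This is
impossible, since the last jump is outside one of the two sets.
\end{proof}

Let $S'$ be a set of vertex-disjoint blocks other than $(V,E)$. Assume that
$p^C(e)=\lim_nq^C_n(e)/\lambda^C_n$ exists for $C\in S'$ and
$e\in\partial C$, and let $E'$ be the set of edges for which this limit is
positive. We call $S'$ a \emph{closed family} if every edge of $E'$ ends in
an element of $S'$ and the graph $(S',E')$ is strongly connected. Its
\emph{union} is the cluster obtained by adding the edges of $E'$ to the
blocks of $S'$. The union strictly contains each of these blocks.

\begin{lemma}
\label{l3}
The union $B$ of a closed family $S'$ is a block. For $C\in S'$ and
$x\in V_C$, we have $\pi^B_n(x)\asymp\uq^B_n\,\pi^C_n(x)/\lambda^C_n$.
\end{lemma}

\begin{proof}
Let $\beta^C_n=\pi^B_n(V_C)\lambda^C_n$. By Lemma \ref{l2}(a),
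$q^B_n(e)\sim\beta^C_n\,q^C_n(e)/\lambda^C_n$ when $e^-\in V_C$. The flow
$q^B_n$ is divergence-free on $(S',E')$. Hence
$\beta^C_n=O(\beta^{C'}_n)$ if an edge of $E'$ goes from $C$ to $C'$. All
the sequences $\beta^C_n$ thus have the same order $\beta_n$. The quotient
$q^B_n/\beta_n$ diverges on each $E_C$, is of order one on $E'$, and tends
to $0$ on $\partial B$. Therefore
$\uq^B_n\asymp\beta_n$ and $\lambda^B_n/\uq^B_n\to0$.
\end{proof}

\section{The $\Gamma$-limits}
\label{sec4}

In this section we prove Theorem \ref{t3}. We study the epigraph of the
Legendre transform of $\mc J_n$. The fast clusters are averaged out one by
one, and what remains is an expression in the cycles of the reduced graph.

For $\zeta=(s,\xi)\in\bb R\times\bb R^d$, define the matrix $M_n(\zeta)$ by
\[
(M_n(\zeta)u)(x)=\theta_n\sum_{e\in E(x)}R_n(e)
\big[\ee^{\xi\cdot\hat g_n(e)}u(e^+)-u(x)\big]
+\big(\xi\cdot f_n(x)-s\big)u(x)\;.
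\]
Let $\Lambda_n(\xi)$ be the principal eigenvalue of $M_n(0,\xi)$, and let
$\ms K_n=\{\zeta:\Lambda_n(\xi)\le s\}$. Convergence of sets is in the
sense of Kuratowski.

\begin{lemma}
\label{l4}
The Legendre transform of $\mc J_n$ is $\Lambda_n$. If $\ms K_n\to\ms K$,
then $\mc J_n$ $\Gamma$-converges to
$z\mapsto\sup\{\xi\cdot z-s:(s,\xi)\in\ms K\}$.
\end{lemma}

\begin{proof}
Let $\ee^h$ be the principal eigenfunction of $M_n(0,\xi)$ and
$w=\xi\cdot\hat g_n+\nabla h$. For divergence-free $J$, we have
$\xi\cdot A_n=\sum\mu\,\xi\cdot f_n+\theta_n\sum Jw$. The inequality
$qw-\Phi(q,p)\le p(\ee^w-1)$ gives
$\xi\cdot A_n-\theta_nI_n\le\Lambda_n(\xi)$. Equality holds for the
stationary measure and flow of the rates $R_n\ee^w$. This proves the first
assertion.

The functional $\mc J_n$ is convex and has compact level sets, so it is the
Legendre transform of $\Lambda_n$. Hence, for $t>0$,
$\sup_{\ms K_n}\{\xi\cdot z-st\}=t\mc J_n(z/t)$. By Wijsman's theorem
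\cite[Corollary 11.35]{rw}, non-empty closed convex sets converge if and
only if their support functions $\Gamma$-converge. By homogeneity, the
$\Gamma$-convergence can be restricted to the hyperplane $t=1$.
\end{proof}

From here to the end of Lemma \ref{l8}, we assume that the characteristics
converge.

\subsection*{Averaging a fast cluster}

For $C\in S$, let $r_C=\sum_{e\in\partial C}r(e)$ and
\[
D_C(\zeta)\,=\,r_C+s\,\tau_C-\xi\cdot b_C-\tfrac12\,\xi\cdot\Sigma_C\xi\;.
\]
This polynomial is concave. It is not zero, because
$\tau_C+r_C+|b_C|+\tr\Sigma_C=1$. Write $M_n=\bigoplus_CM^C_n+N_n$, where
$N_n(e^-,e^+)=\theta_nR_n(e)\ee^{\xi\cdot\hat g_n(e)}$ for slow edges $e$,
and the other entries of $N_n$ vanish.

\begin{lemma}
\label{l5}
Fix $C\in S$, $\zeta$ and $\sigma\ge0$ with $\sigma+D_C(\zeta)\ne0$. For
large $n$, the principal eigenvalue of $M^C_n(\zeta)-\sigma\alpha^C_n$ has
the sign of $-(\sigma+D_C(\zeta))$. If $\sigma+D_C(\zeta)>0$, then for
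$x,y\in V_C$,
\[
\big(\sigma\alpha^C_n-M^C_n(\zeta)\big)^{-1}(x,y)\,\sim\,
\frac{\pi^C_n(y)}{\alpha^C_n\,(\sigma+D_C(\zeta))}\;.
\]
\end{lemma}

\begin{proof}
We omit the superscript $C$. Let $\hat q=\theta_nq_n/\alpha_n$. Since $C$
is fast, $\min_{E_C}\hat q\to\infty$. Since
$\sum_{E_C}\hat q\,|\hat g_n|^2\le1$, it follows that
\begin{equation}
\label{gsmall}
\hat g_n(e)\to0\quad\text{for }e\in E_C\;.
\end{equation}
Let $H_n=\alpha_n^{-1}\operatorname{diag}(\pi_n)(\sigma\alpha_n-M_n^C)$ and
\[
a_n(x)=\frac12\sum_{e\in E_C(x)}\hat q\,(\xi\cdot\hat g_n)^2
+\pi_n(x)\Big[\frac{\xi\cdot\bar f_n-s}{\alpha_n}-\sigma\Big]
-\sum_{e\in\partial C(x)}r_n(e)\;.
\]
The functions $a_n$ are bounded, and $\sum_xa_n(x)\to-(\sigma+D_C)$. For
$h\colon V_C\to\bb R$ and $w=\xi\cdot\hat g_n+\nabla h$, equation
\eqref{poisson} gives
\[
-\ee^{-h(x)}(H_n\ee^h)(x)=a_n(x)+\sum_{e\in E_C(x)}\hat q\,\nabla h
+\sum_{e\in E_C(x)}\hat q\,
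\big[\ee^w-1-w-\tfrac12(\xi\cdot\hat g_n)^2\big]\;.
\]

Fix a probability measure $\nu$ on $V_C$. Let $h_n$ vanish at one vertex
and solve
\[
\sum_{e\in E_C(x)}\hat q\,\nabla h_n\,=\,-a_n(x)+\nu(x)\sum_ya_n(y)\;.
\]
A solution exists because the right-hand side has sum zero. By Lemma
\ref{l1}, $h_n\to0$ and $\sum\hat q\,(\nabla h_n)^2\to0$. Together with
\eqref{gsmall} and the bound $\sum\hat q\,|\hat g_n|^2\le1$, this shows
that the last sum in the expression for $H_n\ee^{h_n}$ tends to $0$. Thus
\[
\ee^{h_n}\to1\;,\qquad H_n\ee^{h_n}\to(\sigma+D_C)\,\nu\;.
\]

Take $\nu$ uniform. Then all entries of $H_n\ee^{h_n}$ have the sign of
$\sigma+D_C$, which gives the sign of the eigenvalue. If $\sigma+D_C>0$, it
also shows that $H_n^{-1}$ is non-negative and bounded. Taking now
$\nu=\delta_y$, we get $H_n^{-1}(x,y)\to1/(\sigma+D_C)$.
\end{proof}

The maximality of the elements of $S$ enters only through the next lemma.

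\begin{lemma}
\label{l6}
There is no closed family $S'\subset S$ such that $\tau_C$, $b_C$ and
$\Sigma_C$ vanish for all $C\in S'$, and $\hat g_n(\gamma)\to0$ for all
cycles $\gamma$ of $(S',E')$.
\end{lemma}

\begin{proof}
Suppose that there is one, and let $B$ be its union. We show that $B$ is
fast, which is a contradiction. Let $\beta_n=\uq^B_n$,
$\hat q=q^B_n/\beta_n$ and $\hat\pi=\pi^B_n/(\theta_n\beta_n)$. For
$C\in S'$ we have $r_C=1$, that is,
$\alpha^C_n\sim\theta_n\lambda^C_n$. By Lemma \ref{l3},
$\hat\pi\asymp\pi^C_n/\alpha^C_n$ on $V_C$, and $\hat q$ is bounded on
$E'$. In particular $1/(\theta_n\beta_n)=\sum_x\hat\pi(x)\to0$.

Let $-\chi_n(C)$ be the sum of $\hat g_n$ along a fixed path of $(S',E')$
from a base vertex to $C$. Regard $\chi_n$ as a function on $V_B$, and set
$\tilde g_n=\hat g_n+\nabla\chi_n$. Then $\tilde g_n=\hat g_n$ on each
$E_C$. Moreover $\tilde g_n\to0$ on $E'$, because the sums of $\hat g_n$
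along closed walks tend to $0$. As $\Sigma_C=0$, we obtain
$\sum_{E_B}\hat q\,|\tilde g_n|^2\to0$. As $b_C=0$, equation
\eqref{poisson} for $C=[x]$ yields
\[
a_n(x):=\hat\pi(x)f_n(x)+\sum_{e\in E_B(x)}\hat q\,\tilde g_n
=\hat\pi(x)\bar f^C_n+\sum_{e\in E'(x)}\hat q\,\tilde g_n\;\to\;0\;.
\]

With $h=\phi^B_n-\phi_n-\chi_n$, equation \eqref{poisson} for $B$ reads
\[
a_n(x)+\sum_{e\in E_B(x)}\hat q\,\nabla h\,=\,
\pi^B_n(x)\,\frac{\bar f^B_n}{\theta_n\beta_n}\;.
\]
Summing over $x$ gives $\bar f^B_n/(\theta_n\beta_n)\to0$. Lemma \ref{l1},
applied to each coordinate, then gives $\sum\hat q\,|\nabla h|^2\to0$.
Hence
$\tr\Sigma^B_n/(\theta_n\beta_n)=\sum\hat q\,|\tilde g_n+\nabla h|^2\to0$.
Since $B$ is a block, we conclude that
$\alpha^B_n\prec\theta_n\beta_n$.
\end{proof}

\subsection*{The limit of the sets $\ms K_n$}

Assume now that $A_n$ is non-degenerate. By Lemma \ref{l4}, this means that
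$\ms K_n\supset[s_0,\infty)\times\bb B_0$ for large $n$. For $W\subset S$,
let $\ms O_W$ be the open set of points $\zeta$ such that $D_C(\zeta)>0$
for all $C\in W$, and $\xi\cdot v_\gamma<1-|v_\gamma|$ for all singular
cycles contained in $W$. We omit the index $W$ when $W=S$. Call $\zeta$
\emph{generic} if none of the inequalities which define $\ms O$ is an
equality at $\zeta$. Generic points form an open dense set.

When $D_C(\zeta)>0$, give to $e\in\partial C$ the weight
\[
\kappa_n(e)\,=\,r_n(e)\,\ee^{\xi\cdot\hat g_n(e)}/D_C(\zeta)\;.
\]
The weight of a walk is the product of the weights of its edges. The weight
of a regular cycle has a positive limit. The weight of a singular cycle is
\begin{equation}
\label{sing}
\exp\big\{\ell_n(\gamma)\,[\,\xi\cdot v_\gamma-(1-|v_\gamma|)+o(1)\,]\big\}\;.
\end{equation}
Let $\Pi^W_n(C,C')$, for $C,C'\in W$, be the total weight of the edges from
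$C$ to $C'$.

Suppose that $D_C(\zeta)>0$ for all $C\in S$, and let
$G_n=\bigoplus_C(-M^C_n)^{-1}$. If $u$ is the principal eigenfunction of
$M_n(\zeta)$, then $G_nN_nu=u+(\Lambda_n(\xi)-s)G_nu$. Hence
$\zeta\in\ms K_n$ if and only if the spectral radius of $G_nN_n$ is at most
$1$. By Lemma \ref{l5}, for $x\in V_C$ and $e\in\partial C$,
\begin{equation}
\label{GN}
G_n(x,e^-)\,N_n(e^-,e^+)\,\sim\,\kappa_n(e)\;.
\end{equation}
The right-hand side depends on $x$ only through $C$. The spectral radii of
$G_nN_n$ and $\Pi_n$ are therefore asymptotically equivalent. We deduce
that
\begin{equation}
\label{out}
\text{if $\zeta$ is generic and $\zeta\notin\ms O$, then
$\zeta\notin\ms K_n$ for large $n$.}
\end{equation}
Indeed, if some $D_C(\zeta)<0$, this follows from Lemma \ref{l5} and
$N_n\ge0$. Otherwise, by \eqref{sing}, the weight of some cycle diverges,
and so does the spectral radius of $\Pi_n$.

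Let $E_*$ be the set of edges which belong to a regular cycle. We claim
that \emph{every cycle $\gamma$ contained in $E_*$ is regular}. By
non-degeneracy and \eqref{out}, $\ms O$ is not empty. At a point of
$\ms O$, all cycles have bounded weights, and the singular ones have
weights tending to $0$. The integer flow
$\sum_{\gamma'\text{ regular}}\mb 1_{\gamma'}-\mb 1_\gamma$ is non-negative
and divergence-free, so it is a sum of cycles. Hence the product of the
weights of the regular cycles is at most a constant times the weight of
$\gamma$. The latter does not tend to $0$, which proves the claim.

A linear map between finite-dimensional spaces has closed range. Thus there
is $g\colon E_*\to\bb R^d$ such that $\sum_{e\in\gamma}g(e)=v_\gamma$ for
all regular cycles. For $\zeta\in\ms O_W$, define $\Pi^W$ as $\Pi^W_n$, with
the weight $r(e)\ee^{\xi\cdot g(e)}/D_C(\zeta)$ on $E_*$ and the weight $0$
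elsewhere. Let $\varrho_W(\zeta)$ be its spectral radius, and
\[
\ms U_W\,=\,\{\zeta\in\ms O_W:\varrho_W(\zeta)<1\}\;.
\]
The weight of each cycle in $W$ converges to its weight for $\Pi^W$.
Expanding the determinant over permutations, we see that it depends only on
the weights of the cycles. Hence
\begin{equation}
\label{det}
\det(t-\Pi^W_n)\,\to\,\det(t-\Pi^W)\qquad\text{for all }t
\text{ and all }\zeta\in\ms O_W\;.
\end{equation}
In particular, the spectral radius of $\Pi^W_n$ tends to
$\varrho_W(\zeta)$.

\begin{lemma}
\label{l7}
The set $\ms U$ is not empty, and $\ms K_n$ converges to its closure.
\end{lemma}

\begin{proof}
We first show that $\{\zeta\in\ms O:\varrho(\zeta)=1\}$ has empty interior.
Suppose not. Then some strongly connected component $(S',E')$ of
$(S,E_*)$, with $E'\neq\varnothing$, has a matrix $\Pi^{S'}$ whose spectral
radius is $1$ on an open set. This spectral radius is a simple eigenvalue,
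so it is analytic on the convex set $\{D_C>0\text{ for }C\in S'\}$, which
contains the origin. It is therefore equal to $1$ near $\zeta=0$.

At $\zeta=0$ the matrix $\Pi^{S'}$ is irreducible and substochastic, so it
must be stochastic. This means that $S'$ is a closed family with edge set
$E'$. For $\zeta$ near $0$, let $\ee^h$ be the principal eigenvector of
$\Pi^{S'}$, and let $w=\xi\cdot g+\nabla h$. Then
\begin{equation}
\label{triv}
\sum_{e\in E'\cap\partial C}r(e)\,(\ee^{w(e)}-1)
+\tfrac12\,\xi\cdot\Sigma_C\xi\,=\,s\,\tau_C-\xi\cdot b_C\;,
\qquad C\in S'\;.
\end{equation}
Sum against the stationary state $m$ of the rates $r$ on $S'$, and write
$mr$ for the stationary flow. We get
\[
\sum_{E'}mr\,(\ee^w-1-w)+\frac12\sum_Cm_C\,\xi\cdot\Sigma_C\xi
=s\sum_Cm_C\tau_C-\xi\cdot\Big(\sum_Cm_Cb_C+\sum_{E'}mr\,g\Big)\;.
\]
The left-hand side is non-negative and the right-hand side is linear in
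$\zeta$. Both therefore vanish near the origin. Hence $\tau_C=0$,
$\Sigma_C=0$ and $w=0$. Since $w=0$, we have $v_\gamma=0$ for all cycles of
$E'$, and \eqref{triv} gives $b_C=0$. This contradicts Lemma \ref{l6}.

By \eqref{GN} and \eqref{det}, each point of $\ms U$ belongs to $\ms K_n$
for large $n$. By the same facts, \eqref{out} and the first part of the
proof, there is a dense set $\ms D$ such that each point of
$\ms D\setminus\ms U$ is outside $\ms K_n$ for large $n$. Non-degeneracy
then shows that the open set $\ms U$ is not empty.

It remains to show that $\zeta\in\overline{\ms U}$ if points
$\zeta_n\in\ms K_n$ converge to $\zeta$ along a subsequence. Take a simplex
with non-empty interior and vertices in $\ms U$. By convexity, each
interior point of the convex hull of $\zeta$ and this simplex belongs to
$\ms K_n$ for large $n$ in the subsequence. Those which lie in $\ms D$
therefore belong to $\ms U$, and they accumulate at $\zeta$.
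\end{proof}

\begin{lemma}
\label{l8}
For $\varnothing\ne W\subset S$, we have
$\mc J^W(z)=\sup\{\xi\cdot z-s:(s,\xi)\in\ms U_W\}$. The infimum which
defines $\mc J^W(z)$ is attained when it is finite.
\end{lemma}

\begin{proof}
Let $E_*^W$ be the set of edges of $E_*$ with both ends in $W$. A point
$\zeta$ belongs to $\ms U_W$ if and only if
$\xi\cdot v_\gamma<1-|v_\gamma|$ for the singular cycles in $W$ and, for
some $h\colon W\to\bb R$,
\[
F_C(\zeta,h):=\sum_{e\in E^W_*\cap\partial C}r(e)\,
\ee^{\xi\cdot g(e)+\nabla h(e)}-D_C(\zeta)<0\qquad\text{for all }C\in W\;.
\]
These constraints are convex, and they can be met because
$\ms U_W\supset\ms U\neq\varnothing$. By Lagrange duality under Slater's
condition \cite[Theorem 28.2]{ro}, the supremum equals
\[
\min_{m,k\ge0}\;\sup_{s,\xi,h}\Big\{\xi\cdot z-s-\sum_Cm_CF_C(\zeta,h)
-\sum_{\gamma\text{ singular}}k_\gamma
\big(\xi\cdot v_\gamma-1+|v_\gamma|\big)\Big\}\;.
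\]
Now insert the identities
\[
p\,(\ee^w-1)=\sup_{K\ge0}\{Kw-\Phi(K,p)\}\;,\qquad
\tfrac12\,\xi\cdot\Sigma\xi
=\sup_u\{\xi\cdot\Sigma u-\tfrac12\,u\cdot\Sigma u\}\;.
\]
The conjugate of a sum of finite convex functions of linear forms is the
infimal convolution of the conjugates, and it is attained
\cite[Theorems 16.3 and 16.4]{ro}. The inner supremum thus becomes a
minimum over $K$ and $u$. The variable $s$ imposes
$\sum m_C\tau_C=1$. The variable $h$ imposes that $K$ is divergence-free on
$E^W_*$, that is, a non-negative combination of regular cycles in $W$. The
variable $\xi$ imposes the second condition in \eqref{cons}. An edge
$e\in\partial C\setminus E^W_*$ contributes
$m_Cr(e)=\Phi(0,m_Cr(e))$. The result is \eqref{J}, restricted to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (i) follows from Lemmata \ref{l4}, \ref{l7} and \ref{l8}.

For (ii), let $\bb B$ be the closed unit ball and
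$\Omega_n=\{\xi\in\bb B:\Lambda_n(\xi)\le1\}$. This compact convex set is a
neighbourhood of the origin. By John's ellipsoid theorem, there are a
positive definite matrix $P_n$ and a vector $\eta_n$ such that
\[
\eta_n+\bb B\,\subset\,P_n^{-1}\Omega_n\,\subset\,\eta_n+d\,\bb B\;.
\]
Then $\|P_n\|\le1$ and $|\eta_n|\le d$. Pass to a subsequence along which
$P_n\to P$, $\eta_n$ converges, and the characteristics of $P_nA_n$
converge. The eigenvalue associated with $P_nA_n$ is
$\Lambda_n(P_n\xi)$, so $P_nA_n$ is non-degenerate. By Lemma \ref{l7}, the
sets $\tilde{\ms K}_n=\{(s,\xi):(s,P_n\xi)\in\ms K_n\}$ converge to
$\overline{\ms U}$.

Let $(s,\xi)\in\ms K_n$ and $a=\max\{1,s,|\xi|\}$. Since $\Lambda_n$ is
convex and $\Lambda_n(0)=0$, we have $\xi/a\in\Omega_n$, whence
$|P_n^{-1}\xi|\le2da$. Bounded sequences in $\ms K_n$ thus come from
bounded sequences in $\tilde{\ms K}_n$. It follows that $\ms K_n$ converges
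to $\{(s,P\xi):(s,\xi)\in\overline{\ms U}\}$. We conclude by Lemmata
\ref{l4} and \ref{l8}.
\end{proof}

\section{The time-scales of the currents}
\label{sec5}

In this section we assume \eqref{H}. We first note that
\begin{equation}
\label{own}
\text{a block $C\neq(V,E)$ belongs to $S$ at the speeds
$\theta_n\asymp1/\lambda^C_n$.}
\end{equation}
Indeed, $\theta_n\uq^C_n\to\infty$. If a block $B$ strictly contains $C$,
then $E_B\cap\partial C\ne\varnothing$. By Lemma \ref{l2}(a),
$\uq^B_n\le(1+o(1))\lambda^C_n$, so $\theta_n\uq^B_n$ is bounded.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $S$ be the partition used in \eqref{Ith}. For (i), apply Theorem
\ref{t3} with $f_n(x)=(\delta_x,0)$ and
$g_n(e)=(0,\delta_e\mb 1\{e\in E_S\})$. For (ii), apply it with the same
$f_n$ and $g_n(e)=(0,\delta_e/\theta_n)$. Both choices are non-degenerate.

Let $C\in S$. In both cases $\bar f^C_n$ converges, and
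$\theta_n\sum_{E_C}q^C_n|g_n|^2\to0$. Multiply \eqref{poisson} by
$\pi^C_n(x)$, and apply Lemma \ref{l1} to the flow $\theta_nq^C_n$, whose
minimum diverges. This gives $\phi^C_n\to0$ and $\Sigma^C_n\to0$. Hence
$\alpha^C_n=1+\theta_n\lambda^C_n+|\bar f^C_n|+o(1)$, and $C$ is fast.
Conversely, a fast cluster is a block with $\theta_n\uq^C_n\to\infty$. The
two definitions of $S$ therefore agree, and the characteristics converge.

If $C$ is a well, then $\tau_C>0$. With $\omega_C=m_C\tau_C$, we have
$m_Cr(e)=\omega_Cr^\theta(e)$. Moreover, $m_Cb_C=\omega_C(\pi^C,0)$ in case
(i). In case (ii), $m_Cb_C=\omega_C(\pi^C,J^C)$ with
$J^C(e)=\pi^C(e^-)R_\infty(e)$, because $q^C_n\to0$ on $\partial C$. If $C$
is not a well, then $\tau_C=0$, $b_C=0$ and $r=p^C$ on $\partial C$. The
optimal value of $m_C$ in \eqref{J} is then $K(\partial C)$.

A cycle is regular exactly when $r>0$ on its edges. In that case
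$v_\gamma=(0,\mb 1_\gamma)$ in (i) and $v_\gamma=0$ in (ii). Singular
cycles have $v_\gamma=0$ and play no role. A divergence-free flow $K$ for
which \eqref{Ith} is finite vanishes where $r$ does, so it is a combination
of regular cycles. Thus \eqref{J} reduces to the functionals stated in (i)
and (ii).

Finally, on its domain,
$\mb I^\theta(\mu,0)=\sum_{C\text{ well}}\omega_C\lim_n\theta_n\lambda^C_n$.
Hence (iii) follows from \eqref{own}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $R'_n\sim R_n$, the matrix tree theorem shows that the sequences
$\pi^C_n(x)$ and $q^C_n(e)$ of the two chains are equivalent. The
expansions therefore coincide.

Conversely, assume that they coincide, and mark with a prime the objects
built from $R'_n$. The elements of $S$ are the connected components of
$(V,E\setminus E_S)$. By \eqref{own}, the two sequences have the same
blocks. At the time-scale $\theta_n\asymp1/\lambda^C_n$ we have
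$\mb I^\theta(\pi^C,0)=\lim_n\theta_n\lambda^C_n\in(0,\infty)$. The
equality of the functionals then gives
$\lambda'^{\,C}_n\sim\lambda^C_n$ for every block $C\neq(V,E)$.

Let $B$ be a block with $E_B\ne\varnothing$, and let $S'$ be the set of
maximal blocks strictly contained in $B$. They partition $V_B$. We claim
that $S'$ is a closed family with union $B$. Let $C\in S'$ and
$e\in\partial C$ with $p^C(e)>0$, and pick $e'\in E_B\cap\partial C$. By
Lemma \ref{l2}(a), $q^B_n(e)/q^B_n(e')$ is bounded below. Since $B$ is a
block, $e\in E_B$. The edges with $p^C(e)>0$ thus define a Markov chain on
$S'$. A recurrent class of this chain is a closed family. By Lemma
\ref{l3}, its union is a block contained in $B$. By the maximality of the
elements of $S'$, it equals $B$. This proves the claim.

Let $\theta_n$ be the time-scale of order $\max_{C\in S'}1/\lambda^C_n$.
Every $C\in S'$ satisfies $\theta_n\uq^C_n\to\infty$. By \eqref{own}, one
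of them belongs to $S$, so no block containing $B$ has this property. By
Lemma \ref{l2}(b), $S'\subset S$. Let $m$ be the stationary state of the
chain with transition probabilities $p^C(e)$ on $S'$. Define
\[
K(e)=a\,m_C\,p^C(e)\quad(C\in S',\;e\in\partial C)\;,\qquad
\omega_C=\frac{a\,m_C}{\lim_n\theta_n\lambda^C_n}\quad
(C\in S'\text{ a well})\;.
\]
Let $K$ and $\omega$ vanish elsewhere, and choose $a>0$ so that
$\sum_C\omega_C=1$. This gives a zero of $\mb I^\theta$, and hence of
$\mb I'^{\,\theta}$. By \eqref{Ith}, every zero of $\mb I'^{\,\theta}$
satisfies $K(e)=K(\partial C)\,p'^{\,C}(e)$. Therefore $p'^{\,C}=p^C$ for
all $C\in S'$.

We now show by induction on $B$ that $R'_n\sim R_n$ on $E_B$. If this holds
on $E_C$ for all $C\in S'$, then $\pi'^{\,C}_n\sim\pi^C_n$ by the matrix
tree theorem. Each remaining edge of $B$ belongs to some $\partial C$ and
has $p^C(e)>0$. Hence
\[
R_n(e)\,\sim\,\frac{p^C(e)\,\lambda^C_n}{\pi^C_n(e^-)}\,\sim\,R'_n(e)\;.
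\]
The case $B=(V,E)$ is the theorem.
\end{proof}

\section{The joint limit}
\label{sec6}

We work under the hypotheses of Theorem \ref{t4}. Let
$Y_t=X^{(n)}_{\theta_nt}$ and
\[
Z_t\,=\,\int_0^tf_n(Y_u)\,du
+\sum_{u\le t:\;Y_{u-}\ne Y_u}\hat g_n(Y_{u-},Y_u)\;.
\]
By \eqref{gsmall} and the hypothesis on $g_n$, both $\phi_n$ and
$\hat g_n$ are $o(T_n)$. Hence $Z_{T_n}/T_n-A_n(L_{t_n},Q_{t_n})$ tends to
$0$ uniformly, and it suffices to study $Z_{T_n}/T_n$.

\subsection*{The upper bound}

Let $\mc R_t$ be the set of elements of $S$ visited by $Y$ up to time $t$.
Fix $W\subset S$ and $\zeta\in\ms U_W$, and let
\[
U_n(t)=\mb E^n_x\big[\ee^{\xi\cdot Z_t-st}\,;\,\mc R_t=W\big]\;.
\]
We claim that
\begin{equation}
\label{ub}
\limsup_n\frac1{T_n}\log U_n(T_n)\,\le\,-\mf c_x(W)\;.
\end{equation}

We first bound the integral of $U_n$. Choose $\epsilon>0$ with
$(1+\epsilon)\varrho_W(\zeta)<1$, and decompose the trajectory according to
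its sequence of slow jumps. By the Feynman--Kac formula, Lemma \ref{l5} and
\eqref{GN}, for large $n$,
\[
\int_0^\infty U_n(t)\,dt\,\le\,\sum\;\frac{2}{\alpha^C_n\,D_C(\zeta)}\;
\prod_{j=1}^k(1+\epsilon)\,\kappa_n(e_j)\;.
\]
The sum is over the walks $e_1,\dots,e_k$ from $[x]$ with vertex set $W$,
and $C$ is the last vertex of the walk.

Cut such a walk at its first visit to each vertex, and erase the loops of
each piece. What remains is a walk of length at most $|S|^2$, with the same
endpoints and the same vertex set. The original walk is recovered by
inserting a closed walk in $W$ at each vertex. The closed walks at $C'$
contribute $(1-(1+\epsilon)\Pi^W_n)^{-1}(C',C')$ to the sum. By Cramer's
rule and \eqref{det}, applied to $W$ and $W\setminus\{C'\}$, this quantity
is bounded. Only finitely many walks remain. Since $\hat g_n=o(T_n)$, we
have $T_n^{-1}\log\kappa_n(e)\to-\mf c(e)$. Thus \eqref{ub} holds with
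$U_n(T_n)$ replaced by $\int_0^\infty U_n$.

To pass to a fixed time, we use an inequality of Borwein and Erd\'elyi
\cite{be}. If $U$ belongs to a translation invariant space of continuous
functions on $\bb R$ of dimension $N$, then
$|U(T)|\le4N\int_{T-2}^{T+2}|U(t)|\,dt$ for every $T$. The pair
$(Y_t,\mc R_t)$ is a Markov chain with at most $N=|V|\,2^{|V|}$ states.
Hence $U_n(t)$ is a fixed coordinate of $\ee^{t\mc Q}v$, for a matrix
$\mc Q$ of size at most $N$ and a vector $v$. As $v$ varies, these
functions form a translation invariant space of dimension at most $N$. This
proves \eqref{ub}.

By \eqref{ub} and Chebyshev's inequality,
\[
\limsup_n\frac1{T_n}\log\mb P^n_x\big[\,|Z_{T_n}/T_n-z|\le\delta\,,\;
\mc R_{T_n}=W\big]\,\le\,-\mf c_x(W)-(\xi\cdot z-s)+\delta|\xi|\;.
\]
Let $\delta\to0$, optimise over $\zeta$ with Lemma \ref{l8}, and sum over
$W$. A covering argument gives the upper bound for compact sets.

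If $\mc J\not\equiv\infty$ has compact level sets, then by convexity
$\mc J(z)\ge\delta|z|-s_1$ for some $\delta>0$ and $s_1$. The set
$\overline{\ms U}$ is the epigraph of the Legendre transform of $\mc J$, so
it contains $[s_1,\infty)\times\delta\bb B$. Hence $\ms U$ contains
finitely many points $(s_i,\xi_i)$ such that the origin is interior to the
convex hull of the $\xi_i$. For these points, \eqref{ub} yields exponential
tightness. The upper bound thus extends to closed sets.

\subsection*{The lower bound}

Add to the process a clock which rings at rate $\alpha^C_n$ while $Y$ is in
$V_C$. Represent a ring by an extra loop at $C$ in the reduced graph, with
$r_n=r=1$ and $\hat g_n=g=0$. A \emph{step} is the part of the trajectory
up to the next slow jump or ring. The \emph{displacement} of a part of the
trajectory is the increment of $(t,Z_t)$ along it.

Start from a point of $V_C$, and let $e$ be an edge of $\partial C$ or the
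extra loop. Consider the law of the displacement minus $(0,\hat g_n(e))$ in
the first step, on the event that this step ends with $e$. Divide it by
$r_n(e)$. By Lemma \ref{l5} with $\sigma=1$, the integral of
$\ee^{\xi\cdot z-st}$ against this measure tends to $1/(1+D_C(\zeta))$ for
$\zeta$ near $0$. This limit is the Laplace transform of
\[
\varpi_C\,=\,\int_0^\infty\ee^{-(1+r_C)u}\;
\delta_{u\tau_C}\otimes\mc N(ub_C,u\Sigma_C)\;du\;,
\]
where $\mc N$ stands for the Gaussian law. The Markov property and the
continuity theorem for Laplace transforms give the following.
\begin{itemize}
\item[$(*)$] Fix a walk $e_1,\dots,e_k$ and a starting point in
$[e_1^-]$. On the event that the first $k$ steps follow this walk, the law
of the displacement minus $\sum_j(0,\hat g_n(e_j))$, divided by
$\prod_jr_n(e_j)$, converges weakly to
$\varpi_{[e_1^-]}*\dots*\varpi_{[e_k^-]}$.
\end{itemize}
In particular, with probability at least a constant times
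$\prod_jr_n(e_j)$, the chain follows the walk and its displacement is
within a bounded distance of $\sum_j(0,\hat g_n(e_j))$. If a ring is
required to occur at a given point $o\in V_C$, Lemma \ref{l5} produces an
extra factor $\pi^C_n(o)$.

Fix $z$ and $W$ with $\mf c_x(W)+\mc J^W(z)<\infty$, and let $(m,u,k)$ be a
minimiser for $\mc J^W(z)$. Let $i$ run over the singular cycles in $W$ and
the strongly connected components of $(W,E^W_*)$. The flow $K$ is carried
by these components. Group accordingly the terms of \eqref{cons} and
\eqref{J}. This gives $y_i\in\bb R^{1+d}$ and $c_i\ge0$ with
$\sum_iy_i=(1,z)$ and $\sum_ic_i=\mc J^W(z)$. Choose a vertex $C_i$ in each
$i$.

\begin{lemma}
\label{l9}
Fix $i$, $\eta\in(0,1)$ and $\delta>0$. For large $n$ there is a stopping
time with the following property. From any point of $V_{C_i}$, with
probability at least $\ee^{-T_n(c_i+\delta)}$, the chain is in $V_{C_i}$ at
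this time and its displacement is within $\delta T_n$ of
$(1-\eta)T_n\,y_i$.
\end{lemma}

\begin{proof}
If $i$ is a singular cycle $\gamma$, go around it
$\lfloor(1-\eta)T_nk_\gamma/\ell_n(\gamma)\rfloor$ times. This number is
$o(T_n)$. Apply $(*)$ to each turn. The assertion follows from
$\hat g_n(\gamma)/\ell_n(\gamma)\to v_\gamma$, from
$\hat g_n(\gamma)=o(T_n)$, and from
$\ell_n(\gamma)^{-1}\sum_{e\in\gamma}\log(1/r_n(e))\to1-|v_\gamma|$.

Let $i$ be a component. Add to $m$ a small positive constant, and to $K$ a
small positive divergence-free flow on the component. Since $\Phi$ is
subadditive, this increases $c_i$ and moves $y_i$ by arbitrarily small
amounts. We may thus assume that $m$ and $K$ are positive on $i$.

Consider the following Markov additive process. A chain on $i$ jumps along
the edges of the component and along the extra loops at the rates $r(e)$.
It is killed at the total rate of the other edges. While the chain is at
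$C$, the additive part is a Brownian motion with drift $(\tau_C,b_C)$ and
covariance $0\oplus\Sigma_C$. It jumps by $(0,g(e))$ when $e$ is crossed.
For this process, the law of a step from $C$ which ends with $e$, without
the final jump, is $r(e)\varpi_C$.

Start this process at $C_i$, and stop it when
$\lfloor L(m_{C_i}+K(\partial C_i))\rfloor$ steps have ended at $C_i$.
Change the measure as follows: remove the killing, replace the rates of the
edges of the component by $K(e)/m_{[e^-]}$, and replace $b_C$ by
$b_C+\Sigma_Cu_C$. The new chain is irreducible, and its stationary state
is proportional to $m$. By the ergodic theorem, under the new measure and
as $L\to\infty$, the stopping time divided by $L$ tends to
$\sum_{C\in i}m_C$. The displacement divided by $L$ tends to $y_i$, and the
logarithm of the Radon--Nikodym derivative divided by $L$ tends to $c_i$.

Hence, for a large $L$, the original process survives and has a
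displacement in the open ball of centre $Ly_i$ and radius $\delta L/2$ with
probability larger than $\ee^{-L(c_i+\delta)}$. This strict inequality
persists if we keep only finitely many closed walks. Along each of them,
$\sum\hat g_n\to\sum g$. By $(*)$, the same inequality holds for $Y$, for
large $n$ and from any point of $V_{C_i}$. Repeat this
$\lfloor(1-\eta)T_n/L\rfloor$ times.
\end{proof}

The next lemma allows us to adjust the duration of a trajectory exactly. By
\eqref{cons}, some $C_0\in W$ has $\tau_{C_0}>0$. Choose
$o=o_n\in V_{C_0}$ with $\pi^{C_0}_n(o)\ge1/|V|$.

\begin{lemma}
\label{l10}
There is a constant $a$ such that
$\mb P^n_o[\,Y_t=o\,,\,|Z_t|\le at\,]\ge\ee^{-at}$ for all $t\ge1$ and all
large $n$.
\end{lemma}

\begin{proof}
By the Markov property, it suffices to consider $t\in[1,2]$. Write $C=C_0$,
and let $\mb P^C$ refer to the chain with rates $\theta_nR_n$ on $E_C$. By
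the first bound in Lemma \ref{l1}, this chain satisfies a Poincar\'e
inequality with a constant of order $1/(\theta_n\uq^C_n)\to0$. Hence
$\mb P^C_o[Y_t=o]\ge1/(2|V|)$ for large $n$.

Let $\Xi_t=\theta_n\int_0^t\sum_{e\in\partial C(Y_u)}R_n(e)\,du$. In the
stationary regime, $\Xi_t$ has mean $t\theta_n\lambda^C_n$, and by
\eqref{poisson}, $Z_t-t\bar f^C_n$ is a martingale with covariance
$t\Sigma^C_n$. These quantities are bounded because $\tau_C>0$. Moreover,
$\mb P^C_o$ is at most $|V|$ times the stationary law. By Chebyshev's
inequality, there is a constant $a'$ such that
\[
\mb P^C_o\big[\,Y_t=o\,,\;|Z_t|\le a'\,,\;\Xi_t\le a'\,\big]
\,\ge\,1/(4|V|)\;.
\]
On the event that there is no slow jump before time $t$, the measure
$\mb P^n_o$ equals $\ee^{-\Xi_t}\mb P^C_o$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Only the lower bound remains. Fix $\eta\in(0,1/2)$. Take a walk
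$e_1,\dots,e_k$ from $[x]$ with vertex set $W$ and cost $\mf c_x(W)$, and
let $C$ be its last vertex. Require the chain to follow this walk, with the
following insertions. At the first visit to each $C_i$, insert the
trajectory of Lemma \ref{l9}, with $\delta$ much smaller than $\eta$. At
the first visit to $C_0$, insert a step which ends with a ring at $o$. At
the end, add a step which ends with a ring.

Let $H_o$ be the hitting time of $o$ by $Y$, and let
\[
\mc A_t\,=\,\big\{H_o\le t\,,\;|Z_t-T_nz|\le\eta(1+|z|)T_n\big\}\;.
\]
By $(*)$, Lemma \ref{l9} and the strong Markov property, with probability
at least $\exp\{-T_n[\mc J^W(z)+\sum_j\mf c(e_j)+\eta]\}$ the clock rings
in $V_C$ at a time $t\in[(1-2\eta)T_n,(1-\eta/2)T_n]$ at which $\mc A_t$
holds. The expected number of such rings is at most
$\alpha^C_n\int\mb P^n_x[\mc A_t]\,dt$, where the integral is over the same
interval. Hence, for large $n$, this interval contains a deterministic time
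$t^*$ such that
\[
\mb P^n_x[\mc A_{t^*}]\,\ge\,
\exp\big\{-T_n\,[\,\mc J^W(z)+\mf c_x(W)+2\eta\,]\big\}\;.
\]

At time $H_o$, insert the event of Lemma \ref{l10} with duration
$T_n-t^*\in[1,2\eta T_n]$. By the strong Markov property,
\[
\mb P^n_x\big[\,|Z_{T_n}-T_nz|\le\eta(1+|z|+2a)T_n\,\big]
\,\ge\,\ee^{-2a\eta T_n}\,\mb P^n_x[\mc A_{t^*}]\;.
\]
Let $n\to\infty$ and then $\eta\to0$, and optimise over $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
We use the characteristics computed in the proof of Theorem \ref{t1}(ii).
Here $g_n\to0$. The functional $\mc J$ has a bounded domain, and it
vanishes at the limit points of the stationary pairs. Theorem \ref{t4}
therefore gives a large deviations principle with rate
$\mc J_x\ge\mc J$.

Let $C$ be a well and $z=(\pi^C,J^C)$. Then $\mc J(z)<\infty$, while
$\mc J^W(z)=\infty$ unless $C\in W$. If $\mc J_x(z)=\mc J(z)$, some walk of
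cost zero from $[x]$ must visit $C$. The condition is thus necessary.

Conversely, assume the condition. Let $W_0$ be the set of elements of $S$
which can be reached from a well along edges with $r(e)>0$, the wells
included. These edges have $\mf c(e)=0$, and wells have $\mf c(C)=0$. Hence
there is a walk of cost zero from $[x]$ whose vertex set $W$ contains
$W_0$. A regular cycle is either contained in $W_0$ or disjoint from it.
Outside $W_0$ we have $\tau_C=0$ and $b_C=0$. All $\Sigma_C$ and all
$v_\gamma$ vanish. We may therefore set $m_C=0$ for $C\notin W_0$, and
$k_\gamma=0$ for the cycles not contained in $W_0$, without violating
\eqref{cons} and without increasing \eqref{J}. Thus $\mc J^W=\mc J$, and
$\mc J_x=\mc J$.
\end{proof}

\end{document}
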